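\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\head}[1]{\medskip\noindent{\scshape #1.}\ }
\newcommand{\step}[1]{\smallskip\noindent\textit{#1.}\ }

\title{Reduced Doubles of Semisimple Crossed Hopf Coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a semisimple crossed Hopf coalgebra over an arbitrary group.
We construct a canonical quotient of Zunino's double that is of finite type
exactly when $H$ embeds in some quasitriangular crossed Hopf coalgebra of
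finite type. It is then semisimple, ribbon, and unimodular. This always
happens when the support of $H$ is finitely generated. We also determine
when $H$ is a subquotient of a modular crossed Hopf coalgebra, and we prove
that an embedding in a modular one need not exist, even over $\ZZ/2$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
Crossed Hopf $\pi$-coalgebras, or \textit{T-coalgebras,} were introduced by
Turaev~\cite{Tur} as a source of invariants of maps from $3$-manifolds to
$K(\pi,1)$. Such an object consists of algebras $H_\alpha$ ($\alpha\in\pi$)
related by a comultiplication $H_{\alpha\beta}\to H_\alpha\otimes H_\beta$,
a counit, an antipode, and a conjugation
$\varphi_\beta\colon H_\alpha\to H_{\beta\alpha\beta^{-1}}$.
Its \textit{support} is the normal subgroup
$G=\{\alpha\mid H_\alpha\neq0\}$ of $\pi$. The topological constructions
call for ribbon T-coalgebras with finite-dimensional components whose
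neutral component is unimodular or, better, modular.

Zunino~\cite{Zu} associated to any T-coalgebra $H$ of finite type a
quasitriangular T-coalgebra $D(H)$ containing the mirror $\overline H$
of $H$. His theorem on semisimple T-coalgebras in characteristic $0$
states that $D(H)$ is semisimple if and only if $G$ is finite, and that it
is then unimodular and modular. For infinite $G$, the nonzero components
of $D(H)$ are infinite-dimensional. Virelizier~\cite{Vir2} avoided this
defect for more special initial data, namely a single Hopf algebra with an
action of $\pi$ (see~\cite{Bar} for a categorical version). In another
direction, the graded center of Gelaki, Naidu, and Nikshych~\cite{GNN}
yields modular $\pi$-categories for any $\pi$, by a theorem of Turaev and
Virelizier~\cite{TV}. However, it makes no use of the conjugation of $H$,
and it produces a category rather than a T-coalgebra.

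Ideally, every semisimple T-coalgebra over every group would embed in a
modular one. Here we disprove this statement and give exact criteria for
two weaker ones. (Throughout, a modular T-coalgebra is semisimple, and its
$S$-matrix is indexed by all the simple modules of the neutral component.)
Our tool is the group $Z(H)$ of those algebra morphisms
$H_\gamma\to\Bbbk$ that commute with $\overline H$ inside $D(H)$. Setting
the elements of a $\pi$-stable subgroup $E\subset Z(H)$ equal to $1$, we
obtain a quasitriangular quotient $D^E(H)$ of $D(H)$ that still contains
$\overline H$ (Theorem~\ref{thm:DE}). The doubles of Zunino and Virelizier
are both of this form. We call $D^{\red}(H)=D^{Z(H)}(H)$ the
\textit{reduced double.} For semisimple $H$ we prove the following.
\begin{itemize}
\item If $G$ is \textit{finitely generated,} then $D^{\red}(H)$ is of
finite type, semisimple, ribbon, and unimodular. For arbitrary $G$, this
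conclusion holds if and only if the degrees of the elements of $Z(H)$ form
a subgroup of finite index of $G$. Otherwise, $H$ is not even a subquotient
of a quasitriangular T-coalgebra of finite type
(Theorem~\ref{thm:main}). So, the reduced double succeeds whenever any
construction does.
\item $H$ is a subquotient of a modular T-coalgebra if and only if some
$E$ as above is mapped isomorphically by the degree onto a subgroup of
finite index of $G$. In that case, $D^E(H)$ is a quotient of an explicit
modular T-coalgebra (Theorem~\ref{thm:mod}). This always holds when $G$ is
a finitely generated free group, a surface group, or a polycyclic group.
For any finitely generated $G=\pi$, it holds after a finite extension of
$\pi$ (Corollary~\ref{cor:good}).
\item Both criteria can fail, the first over an infinite sum of copies of
$\ZZ/2$ and the second over $\mathrm{Sp}_{2n}(\ZZ)$, $n\geq2$. Moreover,
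there is a T-coalgebra of total dimension $4$ over $\ZZ/2$ that embeds in
no modular T-coalgebra (Section~\ref{sec:ex}).
\end{itemize}

In particular, the modularity assertion in~\cite[\S7]{Zu} has to be
corrected: $D(H)$ is modular only when $G$ is trivial
(Remark~\ref{rmk:correction}). For finite $G$, it is a \textit{quotient}
of a modular T-coalgebra. The last example shows that no other definition
of the double can give both modularity and the embedding of $\overline H$.
We do not characterize the T-coalgebras that do embed in a modular one.

\section{T-coalgebras}
We fix the notation and list the known results that we need. The group
$\pi$ is arbitrary. The field $\Bbbk$ is algebraically closed and of
characteristic $0$ (but see Remark~\ref{rmk:field}).

\head{Basic definitions}
We follow the conventions of~\cite{Zu}. A T-coalgebra $H$ is
\textit{of finite type} when all its components are finite-dimensional.
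It is then equivalent to the dual data given by a Hopf algebra with
bijective antipode
\[
 A=A(H)=\bigoplus_{\alpha\in\pi}A_\alpha,\qquad A_\alpha=H_\alpha^*,
\]
and an action $\psi$ of $\pi$ on $A$ by Hopf algebra automorphisms. Here
the $A_\alpha$ are finite-dimensional subcoalgebras, and
\[
 1\in A_1,\quad A_\alpha A_\beta\subset A_{\alpha\beta},\quad
 S(A_\alpha)=A_{\alpha^{-1}},\quad
 \psi_\beta(A_\alpha)=A_{\beta\alpha\beta^{-1}}.
\]
In Heynemann-Sweedler notation, the two structures are related by
\[
 \langle ab,h\rangle=\langle a,h'\rangle\langle b,h''\rangle,\qquad
 \langle a,hk\rangle=\langle a',h\rangle\langle a'',k\rangle,\qquad
 \psi_\beta(a)=a\circ\varphi_{\beta^{-1}}.
\]
We write $\epsilon$, $S$ for the counit and the antipode of $A$, and
$\varepsilon$, $s$ for those of $H$. For example, a finite-dimensional
Hopf algebra $K$ with an action $\varphi$ of $\pi$ by Hopf algebra
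automorphisms gives the \textit{TH-coalgebra} $\underline K$, whose
components are all equal to $K$. Its dual is $K^*\otimes\Bbbk\pi$.

A morphism of T-coalgebras is a family of unital algebra morphisms that
commute with $\Delta$, $\varepsilon$, and $\varphi$. It is an
\textit{embedding} (respectively, a \textit{quotient map}) when all of them
are injective (respectively, surjective). An embedding preserves the
support, since it preserves the units. A \textit{subquotient} of $T$ is a
T-coalgebra obtained from $T$ by passing finitely many times to an embedded
T-coalgebra or to a quotient. Given a group epimorphism $\pi\to P$,
$\alpha\mapsto[\alpha]$, the \textit{pullback} of a T-coalgebra $L$ over
$P$ has components $L_{[\alpha]}$ and the structure maps of $L$.

\head{Quasitriangular T-coalgebras}
Let $T$ be of finite type and set $B=A(T)$. A family of invertible elements
$R_{\alpha,\beta}\in T_\alpha\otimes T_\beta$ defines a bilinear form $r$
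on $B$, with $r(a,b)=\langle a\otimes b,R_{\alpha,\beta}\rangle$ for
$a\in B_\alpha$ and $b\in B_\beta$. The axioms of a universal
$R$-matrix~\cite[\S4]{Zu} say that, for such $a$ and $b$, any $c\in B$,
and any $\gamma\in\pi$,
\begin{subequations}
\begin{align}
 r(a',b')\,a''b''&=\psi_\alpha(b')a'\,r(a'',b''),\label{e:Ra}\\
 r(a,bc)&=r(a',c)\,r(a'',b),\label{e:Rb}\\
 r(ab,c)&=r\bigl(\psi_{\beta^{-1}}(a),c'\bigr)\,r(b,c''),\label{e:Rc}\\
 r\bigl(\psi_\gamma(a),\psi_\gamma(b)\bigr)&=r(a,b).\label{e:Rd}
\end{align}
\end{subequations}
They imply $r(a,1)=r(1,a)=\epsilon(a)$. For $a\in B$, define
$\lambda_\beta(a),\rho_\beta(a)\in T_\beta$ by
\[
 \langle b,\lambda_\beta(a)\rangle=r(b,a),\qquad
 \langle b,\rho_\beta(a)\rangle=r(a,b)\qquad(b\in B_\beta),
\]
and set
\begin{equation}\label{e:Phi}
 \Phi_\beta\colon B_1\to T_\beta,\qquad
 \Phi_\beta(x)=\lambda_\beta(x')\rho_\beta(x'').
\end{equation}
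Thus $\Phi_1(x)=(x\otimes\Id)\bigl(\sigma(R_{1,1})R_{1,1}\bigr)$, where
$\sigma$ is the flip. The Hopf algebra $T_1$ is \textit{factorizable} when
$\Phi_1$ is bijective. The Drinfeld double of a finite-dimensional Hopf
algebra has this property~\cite{RS}.

\head{Semisimple and modular T-coalgebras}
A T-coalgebra is \textit{semisimple} when it is of finite type and all its
components are semisimple algebras. It is then \textit{unimodular,} that
is, its neutral component is a unimodular Hopf algebra. It is
\textit{modular} when it is semisimple and ribbon, and the $S$-matrix
indexed by all the simple modules of its neutral component is invertible.
We use the following facts.
\begin{itemize}
\item[(F1)] A finite-dimensional Hopf algebra is semisimple if and only if
its dual is semisimple, if and only if the square of its antipode is the
identity~\cite{LR1,LR2}.
\item[(F2)] A semisimple Hopf algebra has finitely many Hopf algebra
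automorphisms~\cite{Rad}.
\item[(F3)] Up to monoidal isomorphism, there are finitely many tensor
functors from the finite-dimensional modules over a semisimple Hopf algebra
to finite-dimensional vector spaces~\cite[Theorem~2.31]{ENO}.
\item[(F4)] A T-coalgebra of finite type is semisimple if and only if its
neutral component is semisimple~\cite[\S5]{Vir1}.
\item[(F5)] A semisimple quasitriangular T-coalgebra is ribbon, the twist
being given by the inverses of its Drinfeld elements
(\cite[\S7]{Zu}, based on~\cite[\S6]{Vir1}).
\item[(F6)] A semisimple ribbon Hopf algebra has an invertible $S$-matrix
if and only if it is factorizable~\cite{Tak}.
\end{itemize}
By (F1) and (F4), every subquotient of a semisimple T-coalgebra is
semisimple.

\head{The mirror}
The \textit{mirror} $\overline H$ (\cite{Tur}, \cite[\S4]{Zu}) has
components $\overline H_\alpha=H_{\alpha^{-1}}$, comultiplication
$\overline\Delta_{\alpha,\beta}(h)=\varphi_\beta(h')\otimes h''$, and the
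same conjugation as $H$. Taking the mirror is an involution that preserves
embeddings and quotient maps. If $H$ is quasitriangular, then so is
$\overline H$, with
$\overline R_{\alpha,\beta}=\sigma(R_{\beta^{-1},\alpha^{-1}})^{-1}$.
On the neutral component this only reverses the braiding, so the mirror of
a modular T-coalgebra is modular.

\section{The characters of a T-coalgebra}
In this section, $H$ is a T-coalgebra of finite type with support $G$, and
$A=A(H)$. We introduce central characters, and we show that a semisimple
T-coalgebra has many characters that are central in any given degree.

\head{Central characters}
A \textit{character of degree $\gamma$} is an algebra morphism
$H_\gamma\to\Bbbk$, that is, a group-like element of $A_\gamma$. The
characters form a group $X=X(H)$ on which $\pi$ acts by $\psi$. The degree
is a morphism $\deg\colon X\to G$, and its kernel $X\cap A_1$ is finite.
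We call a subgroup $Y\subset X$ \textit{large} when $\deg Y$ has finite
index in $G$.

For any $\alpha\in\pi$, the group $X$ acts on the coalgebra $A_\alpha$ by
\begin{equation}\label{e:t}
 t^\alpha_g(a)=\psi_\alpha(g)\,a\,g^{-1}.
\end{equation}
Let $X^\alpha$ be the kernel of this action. The group of
\textit{central characters} is
\[
 Z(H)=\bigcap_{\alpha\in\pi}X^\alpha=
 \{g\in X\mid ag=\psi_\alpha(g)a\text{ for all }\alpha\in\pi,\
 a\in A_\alpha\}.
\]
It is $\pi$-stable, since $\psi_\beta(X^\alpha)=X^{\beta\alpha\beta^{-1}}$.
A $\pi$-stable subgroup $E\subset Z(H)$ will be called
\textit{admissible.} In that case $\deg\colon E\to\pi$ is a crossed module,
and our condition is close to the notion of a crossed module action
in~\cite{SV}.

The next lemma is a dual form of standard properties of Hopf-Galois
objects.

\begin{lemma}\label{l:galois}
Let $\gamma,\delta\in G$.
\begin{enumerate}
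\item[(i)] The map $A_\gamma\otimes A_1\to A_\gamma\otimes A_\gamma$,
$c\otimes y\mapsto c'\otimes c''y$, is bijective. In particular,
$\dim A_\gamma=\dim A_1$.
\item[(ii)] $A_\gamma A_\delta=A_{\gamma\delta}$ and
$X^\gamma\cap X^\delta\subset X^{\gamma\delta}$.
\item[(iii)] Any right $A_1$-linear coalgebra morphism
$f\colon A_\delta\to A_\gamma$ is the left multiplication by a character of
degree $\gamma\delta^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inverse is $c\otimes b\mapsto c'\otimes S(c'')b$.

(ii) Choose $c\in A_\gamma$ with $\epsilon(c)=1$. Any
$x\in A_{\gamma\delta}$ equals $c'\bigl(S(c'')x\bigr)$, which proves the
first assertion. Applied to the pair
$(\gamma\delta\gamma^{-1},\gamma)$, it shows that $A_{\gamma\delta}$ is
spanned by the elements $\psi_\gamma(d)a$ with $d\in A_\delta$ and
$a\in A_\gamma$. For $g\in X^\gamma\cap X^\delta$ we have
\[
 \psi_\gamma(d)\,ag=\psi_\gamma(dg)\,a
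 =\psi_{\gamma\delta}(g)\,\psi_\gamma(d)\,a.
\]

(iii) Choose $d\in A_\delta$ with $\epsilon(d)=1$ and set
$g=f(d')S(d'')\in A_{\gamma\delta^{-1}}$. For $a\in A_\delta$ we have
$S(d'')a\in A_1$, so $ga=f\bigl(d'S(d'')a\bigr)=f(a)$. Hence
$\Delta(g)\Delta(a)=(g\otimes g)\Delta(a)$ for all $a\in A_\delta$. Since
$1\in A_\delta A_{\delta^{-1}}$, we get $\Delta(g)=g\otimes g$. Finally,
$\epsilon(g)=1$.
\end{proof}

\head{The semisimple case}
The functors used in the following proof are those attached to Hopf-Galois
objects by Ulbrich~\cite{Ul}. Assertion (i) is known (see~\cite[\S7]{Zu}).

\begin{lemma}\label{l:finite}
Suppose that $H$ is semisimple.
\begin{enumerate}
\item[(i)] $S^2=\Id$ on $A$.
\item[(ii)] $X$ is large. Consequently, a subgroup of $X$ is large if and
only if it has finite index in $X$.
\item[(iii)] Every $X^\alpha$ has finite index in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
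By (F1), $A_1$ is semisimple and $S^2=\Id$ on $A_1$.

(i) Let $\gamma\in G$. By Lemma~\ref{l:galois}(iii), the restriction of
$S^2$ to $A_\gamma$ is the left multiplication by a character $z\in A_1$.
Let $a\in A_\gamma$ be the trace of the regular representation of
$H_\gamma$. Then $a'\otimes a''=a''\otimes a'$ and $\epsilon(a)\neq0$.
Therefore
\[
 \epsilon(a)1=S\bigl(a'S(a'')\bigr)=S^2(a'')S(a')=za''S(a')=\epsilon(a)z
\]
gives $z=1$.

(ii) For $\gamma\in G$ and a finite-dimensional left $A_1$-module $V$, set
$F_\gamma(V)=A_\gamma\otimes_{A_1}V$. The natural map
\[
 J\colon F_\gamma(V\otimes W)\to F_\gamma(V)\otimes F_\gamma(W),\qquad
 a\otimes(v\otimes w)\mapsto(a'\otimes v)\otimes(a''\otimes w),
\]
is coassociative, and it has the inverse
\[
 (a\otimes v)\otimes(b\otimes w)\mapsto
 a'\otimes\bigl(v\otimes (S(a'')b)w\bigr).
\]
The counit induces a surjection $F_\gamma(\Bbbk)\to\Bbbk$, which is
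bijective because
$F_\gamma(\Bbbk)\cong F_\gamma(\Bbbk)\otimes F_\gamma(\Bbbk)$. So,
$F_\gamma$ is a tensor functor.

Suppose given a monoidal isomorphism $F_\delta\to F_\gamma$, and let
$f\colon A_\delta\to A_\gamma$ be its value on the regular module.
Naturality with respect to right multiplications shows that $f$ is right
$A_1$-linear. Moreover, $J\circ F_\gamma(\Delta_{A_1})$ is the
comultiplication of $A_\gamma$, and similarly for $\delta$. Hence
naturality with respect to $\Delta_{A_1}$ and $\epsilon$ shows that $f$ is
a coalgebra morphism. By Lemma~\ref{l:galois}(iii), we have
$\gamma\delta^{-1}\in\deg X$. Now (F3) implies that $\deg X$ has finitely
many cosets in $G$. The second assertion follows because $\deg$ has finite
kernel.

(iii) The action $t^1$ is by Hopf algebra automorphisms of $A_1$, so $X^1$
has finite index by (F2). For $g\in X^1$ and $\alpha\in G$, the coalgebra
automorphism $t^\alpha_g$ is right $A_1$-linear. By
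Lemma~\ref{l:galois}(iii), it is the left multiplication by an element of
the finite set $X\cap A_1$. Hence $X^1\cap X^\alpha$ has finite index
in $X^1$. For $\alpha\notin G$ we have $X^\alpha=X$.
\end{proof}

\section{The reduced double of a finite-type T-coalgebra}
Let $H$ be of finite type, not necessarily semisimple, with support $G$ and
dual $A$.

\head{The quantum double}
We recall the quasitriangular T-coalgebra $D(H)$ of~\cite[\S5]{Zu}. Its
component $D_\alpha(H)$ is the vector space $A\otimes H_{\alpha^{-1}}$. We
write $fh$ for $f\otimes h$, which is denoted $h\circledast f$
in~\cite{Zu}. The two factors keep their own multiplications. For
$f\in A_\gamma$ and $h\in H_{\alpha^{-1}}$, they are exchanged by the rule
\begin{equation}\label{e:cross}
 hf=\bigl\langle f,\,s_\gamma^{-1}(h''')\,\_\,\varphi_\alpha(h')
 \bigr\rangle\,h''.
\end{equation}
Here $h'\otimes h''\otimes h'''\in
H_{\alpha^{-1}\gamma\alpha}\otimes H_{\alpha^{-1}}\otimes H_{\gamma^{-1}}$,
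and $\langle f,u\,\_\,v\rangle\in A_\gamma$ is the form
$x\mapsto\langle f,uxv\rangle$. The remaining structure is determined by
\begin{equation}\label{e:Dstruct}
\begin{aligned}
 \Delta_{\alpha,\beta}(fh)&=f''\varphi_\beta(h')\otimes f'h'',&
 \varepsilon(fh)&=\epsilon(f)\varepsilon(h),\\
 \varphi_\beta(fh)&=\psi_\beta(f)\varphi_\beta(h),&
 R_{\alpha,\beta}&=\textstyle\sum_i e_i\otimes e^i,
\end{aligned}
\end{equation}
where $(e_i)$ and $(e^i)$ are dual bases of $H_{\alpha^{-1}}$ and
$A_{\alpha^{-1}}$. The map $h\mapsto 1h$ is an embedding
$\overline H\to D(H)$, and the antipode acts on the factor $A$ as $S^{-1}$.

\head{Construction of $D^E(H)$}
Let $E$ be admissible, and let $I_E\subset A$ be spanned by the elements
$a(g-1)$ with $a\in A$ and $g\in E$. For $a\in A_\alpha$ we have
$a(g-1)=(\psi_\alpha(g)-1)a$. Hence
\[
 I_E=\sum_{g\in E}A(g-1)=\sum_{g\in E}(g-1)A
\]
is a $\pi$-stable Hopf ideal. We set
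\[
 A_E=A/I_E,\qquad D^E_\alpha(H)=A_E\otimes H_{\alpha^{-1}},\qquad
 D^{\red}(H)=D^{Z(H)}(H).
\]

\begin{thm}\label{thm:DE}
$D^E(H)$ is a quasitriangular quotient of $D(H)$ in which $\overline H$
embeds. It is of finite type if and only if $E$ is large. When $E$ is
large, the following hold.
\begin{enumerate}
\item[(i)] If $H$ is semisimple, then $D^E(H)$ is semisimple, ribbon, and
unimodular.
\item[(ii)] $D^E_1(H)$ is factorizable if and only if
$\deg\colon E\to G$ is bijective.
\end{enumerate}
\end{thm}

\begin{proof}
\step{The quotient}
Let $g\in X$ and $h\in H_{\alpha^{-1}}$. By~\eqref{e:cross}, we have
$hg=g\tilde h$, where
\[
 \tilde h=\langle\psi_{\alpha^{-1}}(g),h'\rangle\,h''\,
 \langle g^{-1},h'''\rangle.
\]
The map $h\mapsto\tilde h$ is the transpose of $t_g^{\alpha^{-1}}$. So, a
character is central exactly when it commutes with $H_{\alpha^{-1}}$ in
$D_\alpha(H)$ for all $\alpha$. It follows that
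\[
 I_E\otimes H_{\alpha^{-1}}=\sum_{g\in E}(g-1)D_\alpha(H)
 =\sum_{g\in E}D_\alpha(H)(g-1)
\]
is the two-sided ideal generated by the elements $g-1$. In $D(H)$ we have
$\Delta_{\alpha,\beta}(g)=g\otimes g$, $\varepsilon(g)=1$,
$s_\alpha(g)=g^{-1}$, and $\varphi_\beta(g)\in E$. Hence all the structure
maps descend to $D^E(H)$, and the image of $R$ is a universal $R$-matrix.
Since $A_E\neq0$, the morphism $\overline H\to D^E(H)$ is injective.

\step{Finite type}
Set $N=\deg E$. For $\gamma\in G$, the group $E$ permutes the summands of
$\bigoplus_{\nu\in N}A_{\gamma\nu}$ transitively by right multiplication,
with stabilizer $E\cap A_1$. Taking coinvariants, we find
\begin{equation}\label{e:AE}
 A_E=\bigoplus_{\gamma N\in G/N}[A_\gamma],\qquad
 [A_\gamma]\cong A_\gamma\Big/\sum_{z\in E\cap A_1}A_\gamma(z-1),
\end{equation}
where $[A_\gamma]$ is the image of $A_\gamma$. Each summand is
finite-dimensional, and it is nonzero because $\epsilon$ vanishes on $I_E$
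but not on $A_\gamma$. So, $\dim A_E<\infty$ if and only if $E$ is large.

\step{Semisimplicity}
The Hopf algebra $D_1^E(H)$ is generated by the images of $H_1$ and $A$.
If $H$ is semisimple, the square of the antipode is the identity on both,
by Lemma~\ref{l:finite}(i). Now (i) follows from (F1), (F4), and (F5).

\step{Factorizability}
For dual bases of $H_1$ and $A_1$, we have
\[
 \sigma(R_{1,1})R_{1,1}=\sum_{i,j}e^ie_j\otimes e_ie^j.
\]
The first legs of this tensor lie in $[A_1]\otimes H_1$. If $N\neq G$, this
is a proper subspace of $D^E_1(H)$, so $\Phi_1$ is not injective. For
$z\in E\cap A_1$, the map $\Phi_1$ sends the linear form
$fh\mapsto\epsilon(f)\langle z,h\rangle$ to the class of $z$, which is $1$.
Distinct elements $z$ give distinct forms, so the injectivity of $\Phi_1$
also forces $E\cap A_1=\{1\}$. Conversely, suppose that
$\deg\colon E\to G$ is bijective. Then $A_1\to A_E$ is an isomorphism
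by~\eqref{e:AE}, and $D^E_1(H)$ is the Drinfeld double of $H_1$.
\end{proof}

\begin{ex}\label{ex:Vir}
For a TH-coalgebra $\underline K$, the subgroup $E=1\otimes\pi$ of
$K^*\otimes\Bbbk\pi$ is admissible and $A_E=K^*$. In this case
$D^E(\underline K)$ is Virelizier's twisted double~\cite{Vir2}, which we
denote $D(K,\varphi)$. Its components are the spaces $K^*\otimes K$, with
the formulas~\eqref{e:cross} and~\eqref{e:Dstruct} computed in $K$ and
$K^*$. If $K$ is semisimple, then $D(K,\varphi)$ is modular, by
Theorem~\ref{thm:DE} and (F6).
\end{ex}

\begin{rmk}\label{rmk:correction}
For $E=\{1\}$ we recover $D(H)$, together with its semisimplicity and
unimodularity when $H$ is semisimple and $G$ is finite. However, $D_1(H)$
is factorizable only for $G=\{1\}$, contrary to a lemma in~\cite[\S7]{Zu}.
For instance, if $\pi$ is finite and $H_\alpha=\Bbbk$ for all $\alpha$,
then $D_1(H)=\Bbbk\pi$ and $R_{1,1}=1\otimes1$, so the $S$-matrix has rank
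one. This degeneracy can also be read from the description of the center of
a graded fusion category in~\cite[\S3]{GNN}. (The definition of modularity
in~\cite{Zu} allows a smaller family of simple modules, and the family
$\{\Bbbk\}$ always satisfies it. The proof given there concerns the family
of all simple modules, as our definition does.)
\end{rmk}

\section{The reduced double of a semisimple T-coalgebra}
For $H$ of finite type and $a\in A_\alpha$, define $\kappa_a\in\End(A)$ by
\[
 \kappa_a(b)=\psi_{\alpha^{-1}}\bigl(a'\,b\,S(a'')\bigr).
\]
This gives a linear map $\kappa\colon A\to\End(A)$. We call its rank the
\textit{adjoint rank} of $H$.

\begin{thm}\label{thm:main}
Let $H$ be a semisimple T-coalgebra over an arbitrary group. The following
conditions are equivalent.
\begin{enumerate}
\item[(a)] $Z(H)$ is large.
\item[(b)] $D^{\red}(H)$ is of finite type, semisimple, ribbon, and
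unimodular.
\item[(c)] $H$ embeds in a semisimple ribbon T-coalgebra.
\item[(d)] $H$ is a subquotient of a quasitriangular T-coalgebra of finite
type, not necessarily semisimple.
\item[(e)] $H$ has finite adjoint rank.
\end{enumerate}
They are satisfied whenever the support of $H$ is finitely generated.
\end{thm}

The main step is the following lemma, which does not use semisimplicity.

\begin{lemma}\label{l:rank}
Let $T$ be a quasitriangular T-coalgebra of finite type. Every subquotient
of $T$ has adjoint rank at most $(\dim T_1)^3$.
\end{lemma}

\begin{proof}
Set $B=A(T)$, and let $a\in B_\alpha$ and $b\in B_\beta$. By~\eqref{e:Rb},
\[
 r\bigl(a',S^{-1}(b')\bigr)\,r(a'',b'')=r\bigl(a,b''S^{-1}(b')\bigr)
 =\epsilon(a)\epsilon(b).
\]
So,~\eqref{e:Ra} gives
$ab=r\bigl(a',S^{-1}(b')\bigr)\,\psi_\alpha(b'')a''\,r(a''',b''')$, whence
\[
 \kappa_a(b)=r\bigl(a',S^{-1}(b')\bigr)\,r(a''',b''')\;
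 b''\,\psi_{\alpha^{-1}}\bigl(a''S(a'''')\bigr).
\]
The tensor
$a'\otimes a'''\otimes\psi_{\alpha^{-1}}\bigl(a''S(a'''')\bigr)$ lies in
$B_\alpha\otimes B_\alpha\otimes B_1$. By Lemma~\ref{l:galois}(i), it is a
sum of tensors $c'\otimes c''y\otimes x$ with $c\in B_\alpha$ and
$x,y\in B_1$. By~\eqref{e:Rc} and then~\eqref{e:Rb}, such a term
contributes to $\kappa_a(b)$ the element
\begin{align*}
 r\bigl(c',S^{-1}(b')\bigr)\,r(c''y,b''')\,b''x
 &=r\bigl(c',S^{-1}(b')\bigr)\,r(c'',b''')\,r(y,b'''')\,b''x\\
 &=r\bigl(c,b'''S^{-1}(b')\bigr)\,r(y,b'''')\,b''x.
\end{align*}
Now $b'''S^{-1}(b')$ has degree $1$, whatever $\beta$ is. So, the last
expression depends on $c$ only through $\rho_1(c)\in T_1$. Thus every
$\kappa_a$ lies in the image of the linear map
$T_1\otimes B_1\otimes B_1\to\End(B)$ that sends $u\otimes y\otimes x$ to
\[
 b\mapsto\bigl\langle b'''S^{-1}(b'),u\bigr\rangle\,r(y,b'''')\,b''x.
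\]
This map does not depend on $\alpha$, which proves the bound for $T$.

The transpose $p$ of a morphism of T-coalgebras satisfies
$p\circ\kappa_a=\kappa_{p(a)}\circ p$. If $p$ is surjective, then
$\kappa_a=0$ implies $\kappa_{p(a)}=0$. If $p$ is injective, the converse
implication holds. Hence the adjoint rank does not increase when we pass to
an embedded T-coalgebra or to a quotient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:DE}, (a) implies (b). If (b) holds, then
$H=\overline{\overline H}$ embeds in the mirror of $D^{\red}(H)$, which is
semisimple and quasitriangular, hence ribbon by (F5). This gives (c).
Obviously (c) implies (d), and (d) implies (e) by Lemma~\ref{l:rank}.

Assume (e). For a character $g$, we have
\begin{equation}\label{e:kappa}
 g\in X^\alpha\iff\kappa_a(g)=\epsilon(a)g\ \text{ for all }a\in A_\alpha.
\end{equation}
Indeed, if $g\in X^\alpha$, then $a'gS(a'')=\epsilon(a)\psi_\alpha(g)$.
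Conversely, this identity gives $ag=a'gS(a'')a'''=\psi_\alpha(g)a$.
By (e), the operators $\kappa_a-\epsilon(a)\Id$ span a finite-dimensional
space. Choose finitely many homogeneous elements, of degrees
$\alpha_1,\dots,\alpha_n$, whose operators span it. By~\eqref{e:kappa},
\begin{equation}\label{e:inter}
 Z(H)=X^{\alpha_1}\cap\dots\cap X^{\alpha_n}.
\end{equation}
This group is large by Lemma~\ref{l:finite}, which proves (a).

Finally, suppose that the support is finitely generated. Let
$\{\alpha_1,\dots,\alpha_n\}$ be a generating set that contains $1$ and is
closed under inversion. Then~\eqref{e:inter} holds by
Lemma~\ref{l:galois}(ii), and (a) follows in the same way.
\end{proof}

\begin{rmk}\label{rmk:field}
Theorem~\ref{thm:main} holds over any field $\Bbbk_0$ of characteristic
$0$, provided that characters are taken with values in an algebraic closure
$\Bbbk$. Indeed, the ideal $I_{Z(\Bbbk\otimes H)}$ is stable under the
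Galois group, so it is defined over $\Bbbk_0$. Hence so is the reduced
double, with its $R$-matrix and its Drinfeld elements. Semisimplicity and
the adjoint rank are not affected by the extension of scalars.
\end{rmk}

\section{Subquotients of modular T-coalgebras}
For modularity one more condition is needed: the group $Z(H)$, which is a
finite central extension of $\deg Z(H)$, must split equivariantly over a
subgroup of finite index.

\begin{thm}\label{thm:mod}
Let $H$ be a semisimple T-coalgebra over an arbitrary group $\pi$. The
following conditions are equivalent.
\begin{enumerate}
\item[(a)] There is a large admissible group $E$ on which $\deg$ is
injective.
\item[(b)] For some admissible group $E$, there are a modular T-coalgebra
$M$ and a quotient map $M\to D^E(H)$ preserving the $R$-matrices.
\item[(c)] $H$ is a subquotient of a modular T-coalgebra.
\end{enumerate}
Any $E$ as in \textup{(a)} can be used in \textup{(b)}, with
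$M=D(A_E^*,\varphi)$. When the support of $H$ is $\pi$, the conditions are
also equivalent to the following one.
\begin{enumerate}
\item[(d)] $H$ is isomorphic to the pullback of a T-coalgebra over a finite
quotient of~$\pi$.
\end{enumerate}
\end{thm}

When the support is finite, we can take $E=\{1\}$, so $D(H)$ itself is a
quotient of a modular T-coalgebra. We first isolate the obstruction.

\begin{lemma}\label{l:split}
If $H$ is a subquotient of a modular T-coalgebra $T$, then $X(H)$ has a
$\pi$-stable subgroup of finite index on which $\deg$ is injective.
\end{lemma}

\begin{proof}
We start with $H=T$. Let $g,h\in X(T)$ and $\beta=\deg h$.
By~\eqref{e:Rb} and~\eqref{e:Rc}, both $\lambda_1(g)$ and $\rho_1(g)$
belong to the finite group $\Gamma$ of group-like elements of $T_1$. By the
same relations and~\eqref{e:Rd},
\[
 \lambda_1(gh)=\lambda_1(h)\lambda_1(g),\qquad
 \rho_1(gh)=\varphi_{\beta^{-1}}\bigl(\rho_1(g)\bigr)\rho_1(h).
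\]
The first identity shows that $\{g\mid\lambda_1(g)=1\}$ is a subgroup of
finite index. The second shows that
$u\cdot h=\varphi_{\beta^{-1}}(u)\rho_1(h)$ is a right action of $X(T)$ on
the set $\Gamma$, and the stabilizer of $1$ is $\{g\mid\rho_1(g)=1\}$.
Therefore
\[
 Y=\{g\in X(T)\mid\lambda_1(g)=\rho_1(g)=1\}
\]
is a subgroup of finite index. It is $\pi$-stable by~\eqref{e:Rd}. If
$g\in Y$ has degree $1$, then
$\Phi_1(g)=\lambda_1(g)\rho_1(g)=1=\Phi_1(1)$, so $g=1$ by (F6).

It remains to check that the existence of such a subgroup $Y$ passes from
any semisimple T-coalgebra $L$ to its quotients and to the T-coalgebras
embedded in it. If $H$ is a quotient of $L$, then $X(H)\subset X(L)$ and we
take $Y\cap X(H)$. If $H$ embeds in $L$, we take the image of $Y$ under the
restriction $X(L)\to X(H)$. Restriction is equivariant and preserves the
degree, so this image is $\pi$-stable and $\deg$ is injective on it. Since
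$H$ and $L$ have the same support, it has finite index by
Lemma~\ref{l:finite}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}]
\step{\textup{(a)} implies \textup{(b)}}
The Hopf algebra $A_E$ is finite-dimensional and involutory. So,
$K=A_E^*$ is semisimple by (F1). Let $\varphi_\beta$ act on $K$ as the
transpose of $\psi_{\beta^{-1}}$. By Example~\ref{ex:Vir},
$M=D(K,\varphi)$ is modular.

By~\eqref{e:AE}, the maps $A_\alpha\to A_E$ are injective. Together they
form a graded equivariant Hopf algebra morphism
$A\to A_E\otimes\Bbbk\pi=A(\underline K)$. Hence their transposes
$p_\alpha\colon K\to H_\alpha$ form a quotient map $\underline K\to H$.
Consider the surjections
\[
 q_\alpha=\Id\otimes p_{\alpha^{-1}}\colon
 M_\alpha=A_E\otimes K\longrightarrow A_E\otimes H_{\alpha^{-1}}
 =D^E_\alpha(H).
\]
They are multiplicative on each factor. Let $k\in K$,
$h=p_{\alpha^{-1}}(k)$, and $f\in A_\gamma$. The class of $f$ in $A_E=K^*$
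is $[f]=f\circ p_\gamma$. Since the $p_\alpha$ commute with the
comultiplication, the antipode, and the conjugation,~\eqref{e:cross} gives
\begin{align*}
 q_\alpha(k\,[f])
 &=\bigl\langle f\circ p_\gamma,\,s^{-1}(k''')\,\_\,\varphi_\alpha(k')
   \bigr\rangle\,p_{\alpha^{-1}}(k'')\\
 &=\Bigl[\bigl\langle f,\,s_\gamma^{-1}(h''')\,\_\,\varphi_\alpha(h')
   \bigr\rangle\Bigr]\,h''=h\,[f].
\end{align*}
So, $q_\alpha$ is an algebra morphism. By~\eqref{e:Dstruct}, the family $q$
commutes with $\Delta$, $\varepsilon$, and $\varphi$. Finally, for dual
bases $(k_j)$, $(k^j)$ of $K$, $K^*$ and $(e_i)$, $(e^i)$ of
$H_{\alpha^{-1}}$, $A_{\alpha^{-1}}$, we have
\[
 \sum_jp_{\alpha^{-1}}(k_j)\otimes k^j=\sum_ie_i\otimes[e^i],
\]
since both sides represent the linear map $p_{\alpha^{-1}}$. Thus $q$
preserves the $R$-matrices.

\step{\textup{(b)} implies \textup{(c)}}
$\overline H$ embeds in a quotient of $M$, so $H$ embeds in a quotient of
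the modular T-coalgebra $\overline M$.

\step{\textup{(c)} implies \textup{(a)}}
By Theorem~\ref{thm:main} and Lemma~\ref{l:finite}(ii), $Z(H)$ has finite
index in $X(H)$. Let $E$ be its intersection with the subgroup given by
Lemma~\ref{l:split}.

\step{Condition \textup{(d)}}
Suppose that the support is $\pi$. Assume (a) and keep the notation above.
By (F2), the elements of $\deg E$ that act trivially on $K$ form a normal
subgroup $N$ of finite index in $\pi$. The kernel of $p_\alpha$ is the
annihilator of $[A_\alpha]$, so it depends only on $\alpha N$. The algebras
$K/\ker p_\alpha$, with the maps induced by those of $K$, form a
T-coalgebra over $\pi/N$ whose pullback is isomorphic to $H$.

Conversely, let $H$ be the pullback of a T-coalgebra $L$ over a finite
quotient $\pi/N$. For $\nu\in N$, let $g_\nu$ be the counit of
$H_\nu=L_1$. We have $g_\nu g_{\nu'}=g_{\nu\nu'}$ and
$\psi_\alpha(g_\nu)=g_{\alpha\nu\alpha^{-1}}$. For $a\in A_\alpha$, both
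$ag_\nu$ and $\psi_\alpha(g_\nu)a$ equal the copy of $a$ in
$A_{\alpha\nu}=L_{[\alpha]}^*$. Hence $E=\{g_\nu\mid\nu\in N\}$
satisfies~(a).
\end{proof}

\begin{cor}\label{cor:good}
Let $H$ be a semisimple T-coalgebra whose support $G$ is finitely
generated.
\begin{enumerate}
\item[(i)] Suppose that every central extension of a finite-index subgroup
of $G$ by a finite group splits over a subgroup of finite index. Then $H$
satisfies conditions \textup{(a)--(c)} of Theorem~\ref{thm:mod}.
\item[(ii)] If $G=\pi$, then there is always an epimorphism
$\tilde\pi\to\pi$ with finite kernel such that the pullback of $H$ to
$\tilde\pi$ satisfies these conditions.
\end{enumerate}
\end{cor}

The hypothesis of (i) holds for the groups that are good in the sense of
Serre~\cite[I, \S2.6]{Se}, such as free, surface, and polycyclic groups.

\begin{proof}
By Theorem~\ref{thm:main}, $N=\deg Z(H)$ has finite index in $G$. The
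elements of $Z(H)$ commute with $A_1$, so $Z(H)$ is a central extension of
$N$ by the finite group $Z(H)\cap A_1$. In particular, it is finitely
generated. Hence any subgroup of finite index of $Z(H)$ contains a
characteristic subgroup of finite index, which is admissible. To get
condition (a), it is therefore enough to split $Z(H)\to N$ over a subgroup
of finite index. This proves (i).

For (ii), set $P=\pi/N$. A transversal containing $1$ gives the usual
embedding of $\pi$ in the wreath product $N\wr P$. It sends $\nu\in N$ to
an element of $N^P$ whose coordinate at $1$ is $\nu$. Let $\tilde\pi$ be
the preimage of $\pi$ in $Z(H)\wr P$, and let $\tilde N\subset\tilde\pi$ be
the preimage of $N$. The kernel of $\tilde\pi\to\pi$ is finite, so
$\tilde\pi$ is finitely generated. The coordinate at $1$ is a morphism
$\ell\colon\tilde N\to Z(H)$ lifting $\tilde N\to N$. Let $\tilde H$ be the
pullback of $H$, and regard $\ell(\nu)$ as a character of $\tilde H_\nu$.
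It is central, and we obtain a splitting of
$\deg\colon Z(\tilde H)\to\tilde\pi$ over the finite-index subgroup
$\tilde N$. Now the first paragraph applies to $\tilde H$.
\end{proof}

\section{Three counterexamples}\label{sec:ex}
We show that the conditions of Theorem~\ref{thm:main} are not automatic,
that those of Theorem~\ref{thm:mod} are strictly stronger, and that
subquotients cannot be replaced by embeddings in Theorem~\ref{thm:mod}.

\head{Commutative T-coalgebras}
Let $\partial\colon\Gamma\to\pi$ be a group epimorphism with finite kernel.
Let $\psi$ be an action of $\pi$ on $\Gamma$ by automorphisms such that
$\partial\psi_\beta(x)=\beta\,\partial(x)\beta^{-1}$. The group algebra
$\Bbbk\Gamma$, graded by $\partial$, is the dual of a semisimple
T-coalgebra $H^\Gamma$ with support $\pi$. Its component
$H^\Gamma_\alpha$ is the algebra of functions on $\partial^{-1}(\alpha)$.
We have $X(H^\Gamma)=\Gamma$ and
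\[
 Z(H^\Gamma)=\{g\in\Gamma\mid xgx^{-1}=\psi_{\partial x}(g)
 \text{ for all }x\in\Gamma\}.
\]

\begin{ex}
Let $\pi=\bigoplus_{i\in\mathbb N}\ZZ/2$ and $\Gamma=\ZZ/2\times\pi$, with
$\partial$ the projection and
$\psi_\beta(z,\gamma)=\bigl(z+\sum_i\beta_i\gamma_i,\gamma\bigr)$. Then
$Z(H^\Gamma)=\ZZ/2\times\{0\}$ is not large. By Theorem~\ref{thm:main},
$H^\Gamma$ is not a subquotient of any quasitriangular T-coalgebra of
finite type, although all its components have dimension $2$.
\end{ex}

\begin{ex}
Let $\pi=\mathrm{Sp}_{2n}(\ZZ)$ with $n\geq2$. Its preimage $\tilde\pi$ in
the universal cover of $\mathrm{Sp}_{2n}(\mathbb R)$ is a central extension
of $\pi$ by $\ZZ$. Deligne~\cite{De} proved that every subgroup of finite
index of $\tilde\pi$ contains $2\ZZ$. Set $\Gamma=\tilde\pi/3\ZZ$, and let
$\pi$ act by conjugation. Then $Z(H^\Gamma)=\Gamma$, so the conditions of
Theorem~\ref{thm:main} hold. However, every subgroup of finite index of
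$\Gamma$ contains $\ker\partial=\ZZ/3$. By Theorem~\ref{thm:mod},
$H^\Gamma$ is not a subquotient of any modular T-coalgebra. In particular,
the extension of $\pi$ in Corollary~\ref{cor:good}(ii) cannot be avoided.
\end{ex}

\head{Embeddings in modular T-coalgebras}
The last obstruction already appears over a finite group.

\begin{thm}\label{thm:noemb}
Let $\pi=\{1,\tau\}$ be of order $2$ and let $\Gamma=\ZZ/4$, with
$\partial$ the epimorphism onto $\pi$ and $\psi_\tau(x)=-x$. Neither
$H^\Gamma$ nor its mirror embeds in a modular T-coalgebra.
\end{thm}

The proof rests on a trace identity, which is a relative of the
invertibility of the twisted $S$-matrices of an equivariant modular
category~\cite{Kir}.

\begin{lemma}\label{l:trace}
Let $T$ be a quasitriangular T-coalgebra of finite type such that $T_1$ is
factorizable, and let $\beta$ be in its support. Then the map $\Phi_\beta$
of~\eqref{e:Phi} is bijective. For any $\gamma\in\pi$ that commutes with
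$\beta$, we have
\[
 \tr(\varphi_\gamma\mid T_\beta)=\tr(\varphi_{\gamma^{-1}}\mid T_1).
\]
\end{lemma}

\begin{proof}
Set $B=A(T)$. For $x,y\in B_1$ and $b\in B_\beta$,
relations~\eqref{e:Rb} and~\eqref{e:Rc} give
\[
 \langle by,\Phi_\beta(x)\rangle=r(b'y',x')\,r(x'',b''y'')
 =r(b',x')\,\langle y,\Phi_1(x'')\rangle\,r(x''',b'').
\]
Suppose that $\Phi_\beta(x)=0$. Since $\Phi_1$ is injective, we obtain
\[
 x''\otimes\lambda_\beta(x')\rho_\beta(x''')=0
 \quad\text{in }B_1\otimes T_\beta.
\]
The left-hand side equals $VU(x\otimes1_\beta)$, where
\[
 U(x\otimes u)=x'\otimes\rho_\beta(x'')u,\qquad
 V(x\otimes u)=x''\otimes\lambda_\beta(x')u.
\]
On $B_1$, the map $\rho_\beta$ is an algebra morphism and $\lambda_\beta$
is an algebra antimorphism. Hence $U$ and $V$ have the left inverses
\[
 x\otimes u\mapsto x'\otimes\rho_\beta\bigl(S(x'')\bigr)u,\qquad
 x\otimes u\mapsto x''\otimes\lambda_\beta\bigl(S(x')\bigr)u.
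\]
As $1_\beta\neq0$, we conclude that $x=0$. So, $\Phi_\beta$ is injective,
and it is bijective by Lemma~\ref{l:galois}(i). If $\gamma$ commutes with
$\beta$, then $\varphi_\gamma\circ\Phi_\beta=\Phi_\beta\circ\psi_\gamma$
by~\eqref{e:Rd}. The trace identity follows, since $\psi_\gamma$ is the
transpose of $\varphi_{\gamma^{-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noemb}]
Both for $H^\Gamma$ and for its mirror, the component of degree $\tau$ is
the algebra of functions on $\{1,3\}\subset\ZZ/4$, and $\varphi_\tau$
exchanges the two points. The function $w$ with values $1$ and $-1$ is
invertible and satisfies $\varphi_\tau(w)=-w$. Suppose that one of these
T-coalgebras embeds in a modular T-coalgebra $T$. Left multiplication by
$w$ is then an invertible operator on $T_\tau\neq0$ that anticommutes with
$\varphi_\tau$. Hence $\tr(\varphi_\tau\mid T_\tau)=0$.

On the other hand, the involution $\varphi_\tau$ permutes the matrix blocks
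of $T_1$, and only the stable blocks contribute to its trace. On such a
block it is the conjugation by a matrix $C$, which can be normalized so
that $C^2=1$. The contribution of the block is then $(\tr C)^2$, the square
of an integer. The block of the counit is stable and contributes $1$. So,
$\tr(\varphi_\tau\mid T_1)$ is a positive integer. This contradicts
Lemma~\ref{l:trace}, since $T_1$ is factorizable by (F6).
\end{proof}

\end{document}
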